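# K-User Interference Channels with Local Views: On the Knowledge Needed to Dominate TDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which channel gains the transmitters of a $K$-user interference network must know in order to improve on time-division multiplexing (TDM) in some channel state while falling below it in none. Each transmitter may know an arbitrary set of cross gains. We answer the question for every $K$, in both the linear deterministic and the Gaussian model, when direct gains are private or public.

With private direct gains, TDM can be beaten exactly when the known links contain a structure that we call a core. With public direct gains, it can be beaten exactly when some transmitter knows a cross link that does not end at its own receiver.

Knowledge of outgoing interference, which is indispensable for two users, is therefore unnecessary for three or more. At suitable direct gains, one known link between two other users guarantees nearly $3/2$ times the TDM rates, whatever the cross gains are. In large deterministic networks, such knowledge guarantees an arbitrarily large factor.

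## I. Introduction

Wireless networks usually handle interference by taking turns. Better schemes are known, but they need channel state information, and in a distributed network each transmitter holds a different fragment of it. A designer must decide which gains are worth measuring and where to deliver them.

Kao and Sabharwal [1] made this question precise. Each transmitter knows a subset of the gains, its *local view*, and selects its code by a policy fixed in advance. The policy must do at least as well as TDM in every state. They examined seven symmetric views of the two-user channel and found that only two permit any gain. Both include the outgoing interference link, which they identified as the critical piece of knowledge.

A larger network offers a new kind of knowledge, since a transmitter can know a link between two other users. We allow every transmitter an arbitrary set of cross links, with no symmetry. Direct gains are either *private*, known only to their own transmitter, or *public*, known to all. These two families contain every view in [1], and for every $K$ they contain all views that treat the users alike.

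- With private direct gains, a polynomial-time test decides whether TDM can be beaten (Theorem 1).
- With public direct gains, all incoming links together give no gain, while any single other cross link gives one (Theorem 2).
- Without any knowledge of outgoing links, the best guaranteed gain over TDM is a factor $3/2$ for three users, and it is unbounded as $K$ grows (Theorem 3).
- For two users we classify all views, and there outgoing knowledge is always necessary (Theorem 4).
- Both $K$-user classifications hold in the Gaussian model. For private views without a core, TDM with power control is optimal with no gap (Theorem 5).

The two-user design rule thus does not extend to networks. A measurement that is useless at the receiver's own transmitter can be valuable when forwarded to a third user.

Section II reviews earlier work, Section III gives the model, and Section IV develops the bounding techniques. Sections V and VI state the deterministic and Gaussian results. Proofs of the theorems are in the Appendix.

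## II. Related Work

Local views were introduced in [2], [3], where knowledge is measured in hops and performance by sum-rate. Testing a policy against a state with equal gains, and repeating a symbol so that it can be cancelled, both appear in [3]. Our formulation follows [1], and our scheduling converse generalizes its chains of virtual Z-channels. Compound interference channels [4] model uncertainty that all transmitters share.

Cycles of absent links create coding opportunities in index coding, and acyclic sets give converses [5]. The same holds in topological interference management [6]. In those problems the graph is known to all encoders. Theorem 1 determines who must know which part of it.

Interference alignment [7] normally uses precise channel coefficients, although these need not all be shared [8]. Power levels and beam directions are combined in [9], with link strengths known to every transmitter. In our scheme one user gives each of its signal layers a different direction, and a second user aligns with the one layer that can do harm. Our large-network scheme also uses the modular-sum strategy from hat guessing games [10].

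## III. Preliminaries

### A. Channel Models

There are $K\ge2$ users. Link $(i,j)$ joins Transmitter $i$ to Receiver $j$, and it is a *cross* link if $i\ne j$. For user $k$, a cross link is *outgoing* if $i=k$, *incoming* if $j=k$, and *third-party* otherwise. A *state* lists all $K^2$ gains. Logarithms are to base two.

In the linear deterministic interference channel (LDIC) [11], an input symbol is a sequence of bits $x[1],x[2],\dots$, called levels. Put $x^{(s)}=\sum_{\ell\le s}x[\ell]z^{s-\ell}\in\mathbb F_2[z]$. Then
$$Y_j=\sum_i X_i^{(g_{ij})},\qquad C_i=g_{ii},$$
with integer gains $g_{ij}\ge0$ and $g_{ii}\ge1$.

In the Gaussian interference channel (GIC),
$$Y_j=\sum_i h_{ij}X_i+Z_j,\qquad C_i=\log(1+|h_{ii}|^2),$$
with complex gains, $h_{ii}\neq0$, unit average input power, and $Z_j\sim\mathcal{CN}(0,1)$. Here we set $g_{ij}=\lfloor\log|h_{ij}|^2\rfloor^+$. In either model a link is *weak* if $g_{ij}=0$.

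### B. Local Views and Distributed Policies

Transmitter $k$ knows its own direct gain and the gains on a set $\mathcal L_k$ of cross links. For a set $S$ of users, write $\mathcal L_S=\bigcup_{u\in S}\mathcal L_u$. Receivers know the state.

A *policy* makes each rate $r_i$ a function of the gains known to Transmitter $i$. Following [1], it is *achievable* if for every $\epsilon>0$ there are a block length $n$ and independent admissible inputs such that
$$I(X_i^n;Y_i^n)\ge n(1-\epsilon)r_i\quad\text{for all $i$ and all states},$$
where the law of $X_i^n$ depends only on the gains known to Transmitter $i$. Random codebooks drawn from these laws are reliable in each state. Our converses use finitely many states at a time, so by Fano's inequality they also apply to codes whose errors vanish state by state. All policies below are achievable.

### C. TDM-Dominating Policies

Let $\tau$ be a probability vector with positive entries. A policy is *$\tau$-dominating* if $r_i\ge\tau_iC_i$ for all $i$ in every state. Such a policy meets the minimum performance criterion of [1],
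$$F:=\sum_i r_i/C_i\ge1\quad\text{in every state}.\tag{1}$$

We adapt two terms from [1] for views of the LDIC.

- A view is *TDM-optimal* if every policy satisfying (1) has $F=1$ in every state.
- A view is *opportunity-enabling* if, for every $\tau$, some $\tau$-dominating policy has $r_k>\tau_kC_k$ for some user and state.

These properties are mutually exclusive. The first passes to smaller views and the second to larger ones. For given direct gains, the *guaranteed rate* of a user is the infimum of its rate over all cross gains.

### D. Example: A Single Informed Transmitter

Three users own one slot each. Transmitter 3 knows links $(1,2)$, $(2,1)$ and $(1,3)$, and the others know no cross link. When these three links are weak, Transmitter 3 sends one additional symbol, repeated in slots 1 and 2.

Receiver 1 hears only this symbol in slot 2 and subtracts it from slot 1. Receiver 2 does the reverse. Receiver 3 reads the symbol in slot 1. In the LDIC, user 3 doubles its rate at no cost to anyone, although no transmitter knows an outgoing link.

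## IV. Bounding Techniques

### A. Inner Bounds

It suffices to beat one TDM allocation, and a bounded Gaussian loss is harmless.

**Lemma 1 (Time Sharing).** *Let $\sigma$ be a probability vector, possibly with zero entries. Let $\Omega$ be a set of states and let $\delta_i\ge0$. Suppose a policy has*
$$r_i\ge(\sigma_i+\delta_i\mathbf 1_\Omega)C_i-\mu\min\{1,C_i\}$$
*for a constant $\mu$, which is zero in the LDIC. Then for every $\tau$ there are $\theta>0$ and a policy with $r_i\ge(\tau_i+\theta\delta_i\mathbf 1_\Omega)C_i$.*

*Proof.* Run the given policy for a small fraction $\theta$ of the time. Give user $i$ exclusive use of a further fraction $\tau_i-\theta\sigma_i$. This settles the LDIC.

In the GIC, user $i$ may use power $(1-\theta)/(\tau_i-\theta\sigma_i)$ in its exclusive slots. This exceeds a fixed $P>1$ for all small $\theta$. The ratio of $\log(1+Px)-\log(1+x)$ to $\min\{1,\log(1+x)\}$ is continuous and positive on $(0,\infty)$, with positive limits at both ends. The surplus from the extra power therefore covers $\theta\mu\min\{1,C_i\}$ when $\theta$ is small. ∎

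An *$m$-bit layer at depth $d$* is the following input. In the LDIC it is uniform on levels $d+1,\dots,d+m$ and zero elsewhere. In the GIC it is $2^{-d/2}Q$, where $Q$ is uniform on a centered square grid of $4^{\lfloor m/2\rfloor}$ points with spacing $2^{-\lfloor m/2\rfloor}$. The Gaussian layer has entropy in $[m-1,m]$, power at most $2^{-d}$, and squared spacing at least $2^{-d-m}$.

To *split* a user with direct gain $g$ into $M$ layers with guard $\nu$, put $w=\lfloor g/M\rfloor>\nu$. Layer $\ell\in\{1,\dots,M\}$ has $w-\nu$ bits and depth $(\ell-1)w$. On a link of gain $s$, the *exposed* layer is
$$\ell^*=\min\{M,\max\{1,\lceil s/w\rceil\}\}.$$
Then
$$\ell>\ell^*\ \Rightarrow\ s\le(\ell-1)w,\qquad\qquad \ell<\ell^*\ \Rightarrow\ s>\ell w.\tag{2}$$
In the LDIC, therefore, only the exposed layer can reach the lowest $\nu$ levels of the receiver. For the GIC we use a bound of Ozarow–Wyner type [12].

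**Lemma 2 (Grid Detection).** *Let $Q$ be uniform on a square grid with spacing $\Delta$. If $W$ is independent of $Q$ and $E|W|^2\le\kappa\Delta^2$, then $H(Q\mid Q+W)\le\log(\pi e(\kappa+1/6))$.*

*Proof.* Let $V$ be independent and uniform on a centered grid cell. Then $h(Q+V)=H(Q)+\log\Delta^2$, and
$$h(Q+V\mid Q+W)\le h(V-W)\le\log\big(\pi e\Delta^2(\kappa+1/6)\big).$$
Now use $I(Q;Q+W)\ge I(Q+V;Q+W)$. ∎

### B. Outer Bounds

A *configuration* consists of a set $S$ of users, independent $n$-letter inputs $X_u$ for $u\in S$, and a coefficient for each input. In the LDIC the coefficient is an integer *depth* $s_u\ge0$. In the GIC it is a complex number $c_u$, whose depth is $\log|c_u|^2$. The *potential* of the configuration is, respectively,
$$\Phi=\frac1nH\Big(\sum_{u\in S} X_u^{(s_u)}\Big),\qquad \Phi=\frac1n\Big[h\Big(\sum_{u\in S} c_uX_u+Z\Big)-h(Z)\Big].$$
The empty configuration has potential zero. Put $\iota=0$ for the LDIC and $\iota=1$ for the GIC.

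**Lemma 3 (Moves).**

1. *Raising all depths by $t\ge0$, with phases unchanged, increases $\Phi$ by at most $t$.*
2. *Inserting an input at depth zero increases $\Phi$ by at most $\iota$.*
3. *Let $j\in S$. Suppose that in some state, for every $u\in S$, the policy assigns Transmitter $u$ the law of $X_u$, and link $(u,j)$ has the coefficient of $X_u$ as its gain. Then deleting $j$ decreases $\Phi$ by at least $(1-\epsilon)r_j$.*

*Proof.* In the LDIC, the first move appends $t$ lower levels to the sum, and the second changes nothing. In the GIC, for $\lambda\ge1$ and $W$ independent of the noise,
$$h(\lambda W+Z)=n\log\lambda^2+h(W+Z/\lambda)\le n\log\lambda^2+h(W+Z).$$
For the second move, $h(W+X+Z)-h(W+Z)=I(X;W+X+Z)\le n$ by the power constraint. For the third, independence gives $I(X_j;Y_j)\le I(X_j;Y_j\mid X_{S^c})$, and the right side is $n$ times the decrease. ∎

Put $\gamma_u=g_{uu}$ in the LDIC and $\gamma_u=\log|h_{uu}|^2$ in the GIC.

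**Lemma 4 (Schedule Bound).** *Let $S$ be a set of users such that every cross link inside $S$ known to a user $u\in S$ ends at Receiver $u$. Fix the direct gains, with $\gamma_u>0$ on $S$, and all cross gains not inside $S$. Let $\rho_u$ be the infimum of $r_u$ over the remaining gains. Then for all positive integers $N_u$, every $k\in S$, and every value taken by $r_k$,*
$$r_k-\rho_k+\sum_{u\in S}N_u\rho_u\le\max_{u\in S}N_u\gamma_u+\iota\sum_{u\in S}N_u.\tag{3}$$
*Consequently,*
$$\sum_{u\in S}(\rho_u-\iota)/\gamma_u\le1.\tag{4}$$

*Proof.* Let $T=\max_uN_u\gamma_u$. Cut $[T-N_u\gamma_u,T]$ into $N_u$ intervals of length $\gamma_u$, and attach a virtual copy of user $u$ to each. A copy is inserted at depth zero when its interval begins. Its depth grows at unit speed, and it is deleted when the interval ends. In the GIC its coefficient has the phase of $h_{uu}$. Thus its coefficient at deletion equals its direct gain. Simultaneous deletions are made one at a time and before insertions, and the final copy of $k$ is deleted last.

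This schedule fixes all coefficients before any input is chosen. Assign to each copy, as its incoming gains from $S$, the coefficients of the other copies present at its deletion, with zero for absent users. The final copy of $k$ is an exception: it receives incoming gains at which its rate is the given value $r_k$. By hypothesis, the assigned gains determine a copy's view. Give each copy an independent input with the corresponding law.

At any deletion, at most one copy of each user is present. The gains assigned to different users concern different receivers, so they combine into a single state. Lemma 3(3) applies in that state. It also applies to the final copy of $k$, which is alone when deleted.

The potential starts and ends at zero, and its total increase is at most $T+\iota\sum_uN_u$. Letting $\epsilon\to0$ gives (3). For (4), take $N_u=\lfloor T'/\gamma_u\rfloor$, divide by $T'$, and let $T'\to\infty$. ∎

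## V. Results for the Linear Deterministic Interference Channel

### A. Private Direct Gains

A *core* is a user $k$ together with a nonempty set $S$ of users such that every $j\in S$ has a cross link
$$(p(j),j)\in\mathcal L_k\cap\mathcal L_S,\qquad p(j)\in S.$$
In words, one transmitter knows all of these links, and each of them is also known somewhere in $S$. User $k$ may or may not belong to $S$.

**Theorem 1 (Private Direct Gains).** *A view with private direct gains is opportunity-enabling if it has a core, and TDM-optimal otherwise. The existence of a core can be decided in polynomial time.*

The example of Section III-D has $k=3$ and $S=\{1,2,3\}$. For a core with $k\notin S$, let users 1 and 2 each know only their incoming link from the other, and let user 3 know both. Users 1 and 2 cannot beat TDM alone. They can with user 3, who fills the time that they leave unused.

### B. Public Direct Gains

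**Theorem 2 (Public Direct Gains).** *A view with public direct gains is TDM-optimal if every transmitter knows only incoming cross links. Otherwise it is opportunity-enabling.*

The next theorem measures the gain available from third-party links. Here $\rho_i$ denotes a guaranteed rate.

**Theorem 3 (Gains Without Outgoing Knowledge).** *Let the direct gains be public.*

1. *Suppose Transmitter $k$ knows a third-party link $(a,b)$. For every $\eta>0$ there are $\lambda$ and a policy such that $\rho_u\ge(1/2-\eta)C_u$ for $u=a,b,k$ whenever*
$$g_{bb}\ge\lambda,\qquad g_{aa}\ge\lambda g_{bb},\qquad g_{kk}\ge\lambda g_{aa}.$$
2. *If no transmitter knows an outgoing link, then $\rho_i/C_i+\rho_j/C_j\le1$ for all $i\ne j$. Hence for $K=3$ the supremum of $\sum_i\rho_i/C_i$ over such views, policies and direct gains is $3/2$.*
3. *For every $L$ there are $K$, a view whose known cross links are all third-party, a policy, and direct gains such that $\sum_i\rho_i/C_i\ge L/9$.*

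These policies can revert to TDM at all other direct gains, so they satisfy (1).

A view that is invariant under relabeling the users is a union of four classes: other users' direct links, incoming links, outgoing links, and third-party links. Theorems 1 and 2 classify all such views.

**Corollary (Symmetric Views).** *For $K\ge3$, the TDM-optimal symmetric views are exactly the following:*

- *those containing no outgoing and no third-party links;*
- *outgoing links alone;*
- *third-party links alone, when $K=3$.*

*Proof.* Theorem 2 covers public direct gains, so let them be private. The links of a core contain a directed cycle, which rules out incoming links alone and outgoing links alone. For third-party links alone and $K=3$, the only candidate for $S$ is the pair of users other than $k$, and neither knows a link between them. For $K\ge4$, any three users other than $k$ form a core. Any two of the three cross-link classes give a core with $|S|\le3$. ∎

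### C. Two Users

For two users we can also allow one direct gain to be public and the other private.

**Theorem 4 (All Two-User Views).** *A two-user view is opportunity-enabling if, for some labeling $a,b$ of the users, Transmitter $a$ knows $(a,b)$ and at least one of the following holds:*

1. *Transmitter $a$ knows $(b,a)$.*
2. *Transmitter $a$ knows $(b,b)$.*
3. *Transmitter $b$ knows both $(a,a)$ and $(a,b)$.*

*Every other two-user view is TDM-optimal.*

## VI. Results for the Gaussian IC

### A. Main Result

Power control alone improves on $\tau_iC_i$ by a bounded amount. The relevant distinction is whether the improvement can be proportional to $C_k$.

**Theorem 5 (Gaussian Classification).** *Fix $\tau$.*

1. *For every opportunity-enabling view in Theorems 1 and 2, there are $\delta>0$ and a $\tau$-dominating GIC policy with $r_k\ge(\tau_k+\delta)C_k$ for some user $k$ on a set $\Omega$ of states. In the private case, $\Omega$ requires only that the links of a core be weak. In the public case, it requires only that two or three direct gains be large and sufficiently separated. Theorem 3(1) also holds in the GIC.*
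2. *For a private view without a core, every $\tau$-dominating policy has*
$$r_k\le\tau_kC_k+H(\tau)\le\tau_kC_k+\log K.$$
*Moreover, if a policy has $r_i\ge\tau_i\log(1+|h_{ii}|^2/\tau_i)$ for all users and states, then equality holds for all users and states.*
3. *For a public view with only incoming cross links, the guaranteed rates of every policy satisfy $\sum_i(\rho_i-1)^+/C_i\le1$. If $\gamma=\min_i\gamma_i>1$ and $\Gamma=\max_i\gamma_i$, every $\tau$-dominating policy has*
$$r_k\le\tau_kC_k+3K\,\Gamma\gamma^{-1/K}.$$

### B. Generalized Degrees of Freedom

Let $|h_{ii}|^2=P^{\alpha_i}$ with arbitrary real $\alpha_i>0$. The excess over TDM is $O(1)$ in part 2 and $O((\log P)^{1-1/K})$ in part 3, uniformly in the cross gains. In part 1 it is of order $\log P$ on $\Omega$. Thus Theorems 1 and 2 also determine exactly which private and public views allow a TDM-dominating policy to gain generalized degrees of freedom.

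## VII. Summary

For any number of users and any assignment of cross-link knowledge, we determined when TDM can be beaten, under both private and public direct gains. Knowledge of links between other users can replace knowledge of one's own interference, and the resulting gain can be arbitrarily large.

We have not classified views with $K\ge3$ in which direct gains are only partly shared, nor found the full rate regions of the opportunity-enabling views. Theorem 3(3) is proved only for the LDIC, and its number of users is of tower type in $L$. The true growth rate is open.

## Appendix

### A. Proof for Private Direct Gains

We prove Theorem 1, Theorem 5(2), and the private case of Theorem 5(1).

*Finding a core.* Fix $k$ and start with $S=\{1,\dots,K\}$. Repeatedly delete a user $j\in S$ that has no incoming link from $S$ in $\mathcal L_k\cap\mathcal L_S$. If the process stops at a nonempty set, that set is a core with $k$. Conversely, no member of a core with $k$ can be the first of that core to be deleted. This is the polynomial-time test.

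*Outer bound.* Suppose there is no core, and fix $k$. In the LDIC, consider a state in which all direct gains, and all cross gains outside $\mathcal L_k$, equal $g$. In the GIC, consider a state with $h_{uj}=h_{uu}$ for all cross links $(u,j)\notin\mathcal L_k$. In both cases the gains on $\mathcal L_k$ are arbitrary.

Form the configuration of the $K$ inputs used in this state, with the direct gains as coefficients. Delete the users in the order given by the test. When $j$ is deleted from $S$, modify the original state so that each link $(u,j)$ with $u\in S$ has the direct gain of $u$. Only links in $\mathcal L_k$ change, and by the choice of $j$ none of them is in $\mathcal L_S$. The input laws in $S$ and the rate $r_j$ are therefore unchanged, and Lemma 3(3) applies.

The sum of the rates is thus at most the initial potential, up to the factor $1-\epsilon$. Hence
$$\sum_ur_u\le g\quad\text{(LDIC)},\qquad\sum_ur_u\le\log\Big(1+\sum_u|h_{uu}|^2\Big)\quad\text{(GIC)}.\tag{5}$$

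*Conclusion in the GIC.* Fix the gains known to Transmitter $k$, and put $P=|h_{kk}|^2/\tau_k$. The other direct gains are unknown to it, so we may choose $|h_{uu}|^2=\tau_uP$. Then (5) reads $\sum_ur_u\le\log(1+P)$.

If $r_u\ge\tau_u\log(1+P)$ for all $u$, equality follows. If the policy is only $\tau$-dominating, then
$$r_k-\tau_kC_k\le\sum_u\tau_u\log\frac{1+P}{1+\tau_uP}\le H(\tau).$$

*Conclusion in the LDIC.* Assume (1). First let all direct gains equal $g$, and regard $F$ as a function of the cross gains $x$. For a set $J$ of cross links, let $x^J$ agree with $x$ on $J$ and equal $g$ elsewhere. By (1) and (5), $F(x^J)=1$ whenever $J$ is contained in some $\mathcal L_k$. Möbius inversion gives
$$F(x)=\sum_J\Delta_J,\qquad\Delta_J=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(x^{J'}).$$
We have $\Delta_\emptyset=1$. If $J$ is nonempty and contained in some $\mathcal L_k$, every value of $F$ in the sum is one, so $\Delta_J=0$. Otherwise each rate $r_u$ is independent of some link of $J$, so its contribution cancels and again $\Delta_J=0$. Hence $F=1$ whenever the direct gains are equal.

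Now take arbitrary direct gains $g_1,\dots,g_K$, and shift them cyclically among the users while keeping $x$ fixed. Since direct gains are private, the sum of $F$ over the $K$ shifts is
$$\sum_m\sum_u r_u(g_m,x)/g_m=K.$$
Each of the $K$ values of $F$ is at least one, so each equals one.

*Achievable scheme.* Let $(k,S)$ be a core, put $m=|S|\ge2$, and let $\Omega$ be the set of states in which all links $(p(j),j)$ are weak. A *stream* of user $u$ is an independent symbol: uniform on the top $g_{uu}$ levels in the LDIC, and Gaussian with a suitable constant power in the GIC.

Suppose first that $k\in S$. Give each user in $S$ one slot and one stream. On $\Omega$, Transmitter $k$ sends a second stream, repeated in all the other slots. Consider a receiver $j\ne k$ on $\Omega$. If $p(j)=k$, the new stream reaches it over a weak link. Otherwise it subtracts slot $p(j)$ from slot $j$, which cancels the new stream and adds only weak interference. Receiver $k$ reads its second stream in slot $p(k)$.

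Now suppose $k\notin S$. Assign each link $(p(j),j)$ to a member of $S$ who knows it. Call a member *active* if all links assigned to it are weak. All members are active exactly on $\Omega$, and Transmitter $k$ knows who is active.

Use $2m-1$ slots. Choose vectors $v_u$, $u\in S$, supported on the first $m-1$ slots, such that any $m-1$ of them are independent. The unit vectors and their sum will do. Let $f_u$, $u\in S$, be the last $m$ unit vectors. User $u$ sends one stream along $v_u$ if it is active, and along $f_u$ otherwise.

- Outside $\Omega$, these $m$ vectors are independent. Transmitter $k$ completes them to a basis by a fixed rule and sends $m-1$ streams along the added vectors. Each receiver inverts the basis.
- On $\Omega$, Transmitter $k$ sends $m$ streams along the $f_u$. Receiver $j\in S$ treats the weak signal of $p(j)$ as noise. The other $m-1$ vectors $v_u$ are independent, so it isolates its own stream.

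In both constructions, user $k$ gains one stream on $\Omega$ and no user ever loses one. A stream of user $u$ delivers $C_u$ bits in the LDIC. In the GIC only finitely many fixed linear maps are used, and the residual interference arrives over weak links. A stream therefore delivers at least
$$\log(1+|h_{uu}|^2/\kappa)\ge C_u-\max\{1,\log\kappa\}\min\{1,C_u\}$$
for a constant $\kappa\ge1$. Lemma 1 completes the proof. ∎

### B. Proof for Public Direct Gains

We prove Theorem 2, Theorem 3(1) and (2), and the rest of Theorem 5.

*Outer bound in the LDIC.* Suppose only incoming cross links are known. Fix the direct gains and assume (1). Different rates depend on disjoint sets of cross gains, so (1) implies $\sum_u\rho_u/g_{uu}\ge1$. Let $T$ be a common multiple of the direct gains, and apply (3) to all users with $N_u=T/g_{uu}$:
$$0\le r_k-\rho_k\le T\Big(1-\sum_u\rho_u/g_{uu}\Big)\le0.$$
Hence every $r_k$ equals $\rho_k$, and $F=1$.

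If no transmitter knows an outgoing link, every pair of users meets the hypothesis of Lemma 4. Then (4) gives the pairwise bound of Theorem 3(2). Summing over three pairs gives the upper bound $3/2$, and Theorem 3(1) shows that it is approached.

*Outer bound in the GIC.* Apply (4) to the users with $\rho_u>1$. These have $0<\gamma_u\le C_u$, which gives the first claim of Theorem 5(3).

For a $\tau$-dominating policy, $\rho_u\ge\tau_u\gamma_u$. Hence (3) gives
$$r_k-\tau_kC_k\le\max_uN_u\gamma_u-\min_uN_u\gamma_u+\sum_uN_u.\tag{6}$$
Dirichlet's theorem [13, Ch. I] states that for real numbers $\xi_1,\dots,\xi_d$ and real $Q>1$, some integer $1\le q\le Q^d$ puts every $q\xi_i$ within $1/Q$ of an integer. Apply it with $Q=\gamma^{1/K}$ and $d=K-1$ to the ratios $\Gamma/\gamma_u$, one of which equals one and can be omitted.

Let $N_u$ be an integer nearest to $q\Gamma/\gamma_u\ge1$. Every $N_u\gamma_u$ is within $\Gamma/Q$ of $q\Gamma$, and
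$$1\le N_u\le\tfrac32\,Q^{K-1}\Gamma/\gamma=\tfrac32\,\Gamma/Q.$$
The right side of (6) is therefore at most $(2+3K/2)\Gamma/Q\le3K\Gamma/Q$.

*Achievable scheme for a third-party link.* Let Transmitter $k$ know $(a,b)$, with $a,b,k$ distinct and direct gains as in Theorem 3(1). Fix $M\ge2$ and take $\lambda>2M$. Split user $a$ into independent layers $A_1,\dots,A_M$ with guard $g_{bb}$. Transmitter $k$ knows which layer $\ell^*$ is exposed at Receiver $b$. Let $B$ and $D$ be layers at depth zero with $g_{bb}$ and $g_{kk}$ bits.

Choose distinct scalars $\beta_1,\dots,\beta_M$. In the GIC take $\beta_\ell=\ell/M$, and scale all inputs by $1/M$ to meet the power constraint. In the LDIC group channel uses so that each level carries an element of a binary extension field of size at least $M$. Entropies are then counted per channel use. Over two slots, send
$$X_a=\sum_\ell A_\ell\,(1,\beta_\ell),\qquad X_b=B\,(0,1),\qquad X_k=D\,(1,\beta_{\ell^*}).$$

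Receiver $j\in\{a,b\}$ forms $U_j=Y_j[2]-\beta_{\ell^*}Y_j[1]$. This removes both $D$ and $A_{\ell^*}$, whatever the gains are. In the GIC, up to the common scaling,
$$U_j=h_{bj}B+h_{aj}\sum_{\ell\ne\ell^*}(\beta_\ell-\beta_{\ell^*})A_\ell+\text{noise}.$$
We claim that
$$H(B\mid U_b),\qquad H\big((A_\ell)_{\ell\ne\ell^*}\mid U_a,B\big),\qquad H(D\mid Y_k[1],X_a)\tag{7}$$
are all $O(1)$, with constants depending only on $M$. In the LDIC they vanish: the first by (2), and the others because the layers involved occupy disjoint visible levels.

In the GIC, apply Lemma 2 one layer at a time, subtracting the earlier layers and using the chain rule.

- At Receiver $b$, a layer $\ell<\ell^*$ has squared spacing at least a constant times $2^{g_{ab}-\ell w+g_{bb}}$. The later layers have power $O(2^{g_{ab}-\ell w})$, and $B$ with the noise has power $O(2^{g_{bb}})$. Since $g_{ab}>\ell w$ by (2), Lemma 2 applies with bounded $\kappa$. Once these layers are removed, $B$ has spacing bounded below, and by (2) everything else has power $O(1)$.
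- At Receiver $a$, given $B$, layer $\ell\ne\ell^*$ has squared spacing at least a constant times $2^{g_{aa}-\ell w+g_{bb}}$. Since $g_{aa}\ge Mw$, the later layers and the noise have power $O(2^{g_{aa}-\ell w})$.
- At Receiver $k$, given $X_a$, only $D$ and noise remain in slot 1, and $D$ has spacing bounded below.

This proves the claim. Removing the conditioning on $B$ or $X_a$ in (7) costs at most $H(B)\le g_{bb}$ or $H(X_a)\le g_{aa}$. Over the two slots, and for all cross gains,
$$\begin{aligned}
I(X_b;Y_b)&\ge g_{bb}-O(1),\\
I(X_a;Y_a)&\ge(M-1)(w-g_{bb})-g_{bb}-O(1)\ge(1-1/M)g_{aa}-2Mg_{bb}-O(1),\\
I(X_k;Y_k)&\ge g_{kk}-g_{aa}-O(1).
\end{aligned}$$
Since $C_u\le g_{uu}+2$, choosing $M$ and then $\lambda$ large proves Theorem 3(1) in both models.

*Achievable scheme for an outgoing link.* Let Transmitter $a$ know $(a,b)$. In a single slot, user $b$ sends $B$ and user $a$ sends $\sum_{\ell\ne\ell^*}A_\ell$. The outputs have the form of $U_a$ and $U_b$, with the factors $\beta_\ell-\beta_{\ell^*}$ replaced by one. The same estimates give both users at least $(1-\eta)C_u$ when $g_{bb}\ge\lambda$ and $g_{aa}\ge\lambda g_{bb}$.

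In either case, take $\eta<1/6$. Use the scheme at these direct gains, and use equal TDM among the users involved at all others. Lemma 1, with $\mu=0$, gives the required $\tau$-dominating policy. ∎

### C. Proof of the Unbounded Gain

We prove Theorem 3(3). Put $q=4L$ and define groups $G_1,\dots,G_L$ recursively. Let $E_t$ be the set of users in the groups before $G_t$, and put
$$\Lambda_t=\mathbb Z_q^{E_t\cup\{0\}},\qquad M_t=|\Lambda_t|,\qquad|G_t|=M_t/2.$$
Number the users from 1, with earlier groups first. Set $g_{ii}=\lambda^i$ for a large integer $\lambda$.

Split each user $i\in G_t$ into $M_t$ layers with guard $\lambda^{i-1}$, and label the layers by $\Lambda_t$. For $j\in E_t$, let $\ell_{ij}\in\Lambda_t$ label the layer of $i$ that is exposed at Receiver $j$. Define an offset $o_i\in\Lambda_t$ by
$$o_i(0)=0,\qquad o_i(j)=\sum_{i'\in G_t\setminus\{i\}}\ell_{i'j}(j)\quad(j\in E_t).$$
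Transmitter $i$ can compute $o_i$ from third-party links.

Index the slots by $\omega\in\Lambda_1\times\dots\times\Lambda_L$. In slot $\omega$, user $i\in G_t$ sends fresh bits on the single layer labeled $\omega_t-o_i$.

Fix a user $j\in G_s$. Say that a user $i>j$ *spoils* a slot if it sends there its layer exposed at Receiver $j$. Each such user in $G_s$ spoils a fraction $1/M_s$ of the slots, so together they spoil at most half. A user $i$ in a later group $G_t$ spoils $\omega$ only if
$$\omega_t(j)=\ell_{ij}(j)+o_i(j)=\sum_{i'\in G_t}\ell_{i'j}(j).$$
The right side is the same for every $i\in G_t$. The whole group therefore spoils at most a fraction $1/q$ of the slots. At least a fraction $1-1/2-L/q=1/4$ remains unspoiled.

Every user $i>j$ has guard at least $g_{jj}$. In an unspoiled slot, none of them reaches the lowest $g_{jj}$ levels of Receiver $j$. The users $i<j$ have total entropy at most $\sum_{i<j}\lambda^i$ per slot. Conditioning on their inputs and paying this entropy gives, for all cross gains,
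$$r_j\ge\tfrac14\big(\lfloor\lambda^j/M_s\rfloor-\lambda^{j-1}\big)-\sum_{i<j}\lambda^i.$$
After division by $C_j=\lambda^j$, the right side tends to $1/(4M_s)$ as $\lambda\to\infty$. Each group contributes $1/8$ in the limit, so the total exceeds $L/9$ for large $\lambda$. ∎

### D. Proof for Two Users

*Achievable schemes.* The first condition of Theorem 4 gives a core. For the other two, start with one slot per user and finish with Lemma 1.

Under the second condition, user $a$ adds a stream in the slot of $b$ when $(a,b)$ is weak and $g_{aa}\ge2g_{bb}$. It gains at least $g_{aa}-g_{bb}$ bits, and user $b$ is unaffected.

Under the third condition, user $a$ adds that stream whenever $(a,b)$ is weak. User $b$ adds a stream in the slot of $a$ when, in addition, $g_{aa}\ge2g_{bb}$. In that event user $b$ doubles its rate, and user $a$ retains at least $2g_{aa}-2g_{bb}\ge g_{aa}$ bits. In all other states each user's own slot is free of interference.

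*Outer bound.* Suppose none of the conditions holds under either labeling. If no outgoing link is known, Theorem 2 applies by monotonicity. Otherwise, say that $a$ knows $(a,b)$. Then it knows only $g_{aa}$ and $g_{ab}$. If $b$ does not know $g_{aa}$, the view is private. It has no core, since no user knows both cross links, so Theorem 1 applies. In the remaining case, $b$ knows exactly $g_{aa}$ and $g_{bb}$.

Assume (1) and fix $g=g_{aa}$. Put $\alpha=\inf_{g_{ab}}r_a/g$ and $\beta=\inf_{g_{bb}}r_b/g_{bb}$, so that $\alpha+\beta\ge1$. In a state with $g_{ba}=g_{bb}=g$, deleting $a$ and then $b$ in Lemma 3 gives $r_a+r_b\le g$. Hence $r_a\le(1-\beta)g$ for every $g_{ab}$.

Now fix any $g_{bb}$, and put $N=\lceil g_{bb}/g\rceil$ and $s=Ng-g_{bb}$. Run a schedule on $[0,Ng]$ as in Lemma 4, with the following copies:

- $N$ consecutive copies of $a$, all with $g_{ab}=s$;
- a copy of $b$ with direct gain $s$ on $[0,s]$, if $s>0$;
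- a copy of $b$ with direct gain $g_{bb}$ on $[s,Ng]$, deleted last.

Lemma 3(3) applies at every deletion. The first copy of $b$ meets $a$ at depth $s$, nobody knows $g_{ba}$, and $a$ does not know the direct gain of $b$. Thus $N\alpha g+\beta s+r_b\le Ng$, and
$$r_b\le(1-\alpha)Ng-\beta s\le\beta g_{bb}.$$
Together with $r_a\le(1-\beta)g$, this gives $F\le1$ in every state. ∎
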